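\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{\it Remark}

\def\cl{\mathrm{cl}}
\def\Z{\mathbb{Z}}
\def\K{\mathbb{K}}
\def\cL{\mathcal{L}}

\begin{document}

\title[White's conjecture in rank six]{Matroid partitions and White's
conjecture in rank six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I_M$ be the toric ideal of a matroid $M$. White conjectured in 1980
that $I_M$ is generated by quadrics. For arbitrary matroids this was known
up to rank five.

We study the hyperplanes that appear when a set is one element short of
being a union of bases. Our main theorem states that $I_M$ is generated by
quadrics whenever $M$ has rank or corank at most six, and hence whenever $M$
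has at most thirteen elements. No representability is assumed and no
computer is used. The conjecture in arbitrary rank is not settled here.

Quadratic generation follows for all integral generalized permutohedra of
dimension at most twelve. Together with a theorem of Ercan on pairs of
bases, the main theorem also gives the strongest form of White's conjecture
in rank or corank at most six.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The monomials of the bases of a matroid $M$ generate a toric ring. When $M$
is representable, this ring is the homogeneous coordinate ring of a torus
orbit closure in a Grassmannian \cite{GGMS}. Neil White proved that it is
always normal \cite{White77}, and he conjectured that its ideal of relations
$I_M$ is generated by quadrics, and even by the quadrics that come from
symmetric exchanges \cite{White80}. Matt Larson \cite{Larson} recently
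disproved the stronger statement with a binary matroid of rank nine.
Quadratic generation is known for graphic matroids \cite{Blasiak}, strongly
base orderable matroids \cite{LM}, and paving matroids \cite{Bonin, YY},
among other classes. If only the rank is restricted, it was proved in rank
three by Kashiwabara \cite{Kashiwabara} and through rank five by Eren Ercan
\cite{Ercan}. In rank six, the bound of \cite{Ercan} on the degrees of the
generators is six.

Theorem \ref{main} lowers this bound to two, and so proves the quadratic
conjecture in rank six. The argument covers the smaller ranks at the same
time. It falls short of the full conjecture; Remark \ref{seven} explains
where it stops.

As in the work of Blasiak \cite{Blasiak} and Laso\'n \cite{Lason}, the
problem comes down to comparing the partitions of $W-x$ and of $W-y$ into
bases, for a suitable set $W$. One would like two such partitions to share a
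basis, but this can fail in rank four. We get past this obstruction with two
results.
\begin{itemize}
\item Suppose that each hyperplane left over by a near-partition into bases
contains one of two given sets. Then the two sets are skew, once the largest
tight set has been contracted (Lemma \ref{skew}).
\item For two bases and rank at most four, the only nontrivial instance of
this is the dual Fano matroid (Lemma \ref{fano}).
\end{itemize}

\begin{remark}
The first result holds in every rank. Some parts of the proof have close
precedents. The existence of common bases in Lemma \ref{common} is contained
in \cite[Theorem 12.1]{Ercan}, and we include a short proof for
completeness. The shortening of paths in that proof, and the use of a
shortest cycle in \S\ref{finish}, follow the treatment of spanning trees by
Komarath and Rahul \cite{KR}.
\end{remark}

In the last section we pass from matroids to generalized permutohedra, and
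from quadrics to symmetric exchanges. The latter step is the only one that
depends on a result of \cite{Ercan}.

\section{The toric ideal $I_M$ and statement of main theorem}

\subsection{Elementary notions from matroid theory}

We write $r$ and $\cl$ for the rank function and the closure operator of a
matroid $M$, and we put $r(X \mid Z) = r(X \cup Z) - r(Z)$. The sets
$X \cup \{e\}$ and $X \setminus \{e\}$ are written $X+e$ and $X-e$. Flats of
rank two and three are called lines and planes. Two sets $X_1, X_2$ are
\emph{skew over} $Z$ if
$$r(X_1 \cup X_2 \mid Z) = r(X_1 \mid Z) + r(X_2 \mid Z),$$
or equivalently if $r(X_1 \mid Z \cup X_2) = r(X_1 \mid Z)$.

\subsection{The toric ideal}

Let $\K$ be a field and let $E$ be the ground set of $M$. The ideal $I_M$ is
the kernel of the homomorphism
$$\K[z_B : B \text{ a basis of } M] \to \K[t_e : e \in E], \qquad
z_B \mapsto \prod_{e \in B} t_e .$$
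A \emph{quadratic move} on a sequence of bases replaces two of its terms by
two bases with the same multiset union. Transposing two terms is such a
move. Two sequences are \emph{equivalent} if they are connected by quadratic
moves. Since $I_M$ is spanned by binomials, it is generated by quadrics if
and only if any two sequences of the same length with the same multiset
union are equivalent.

The following theorem is proved in \S\ref{colours}.

\begin{theorem}[Main Theorem]\label{main}
If $M$ has rank at most six or corank at most six, then $I_M$ is generated
by quadrics. In particular this holds if $M$ has at most thirteen elements.
\end{theorem}

\subsection{Reduction to a colouring problem}

Suppose that $E$ is a disjoint union of $k$ bases. Following \cite{Lason},
we call a basis \emph{complementary} if it belongs to a partition of $E$
into $k$ bases.

\begin{proposition}\label{constant}
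Suppose that $M$ has rank at most six and that $E$ is a disjoint union of
$k \geq 3$ bases. Colour the complementary bases red and blue so that the
members of any one partition have the same colour. Then only one colour is
used.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main} from Proposition \ref{constant}]
Taking complements of bases preserves quadratic moves, so we may assume that
the rank is at most six. We show by induction on $k$ that two sequences of
$k$ bases with the same multiset union are equivalent. There is nothing to
prove for $k \leq 2$.

Replace each element by as many parallel copies as it has occurrences in the
union, as in \cite{Blasiak}. The rank does not change, the two sequences
lift to partitions of the new ground set, and quadratic moves project to
quadratic moves. So it is enough to treat partitions of $E$.

Fix one partition. Colour a complementary basis red if it belongs to a
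partition equivalent to the fixed one, and blue otherwise. By induction, two
partitions that share a basis are equivalent. Hence a partition with a red
member is equivalent to the fixed one, and all its members are red. By
Proposition \ref{constant} there is no blue basis.
\end{proof}

\section{Tight sets and blocking pairs}

Throughout this section $q \geq 2$ is an integer.

\subsection{Tight sets}

A set $N$ is \emph{$q$-independent} if it is a union of $q$ independent
sets. By Edmonds' theorem \cite{Edmonds}, this holds if and only if the
submodular function
$$\delta(X) = q\, r(X) - |X|$$
is nonnegative on the subsets of $N$. The $q$-independent sets are the
independent sets of a matroid. We call its circuits \emph{$q$-circuits};
they satisfy $\delta = -1$.

Let $N$ be $q$-independent. A subset $X$ of $N$ is \emph{tight} if
$\delta(X) = 0$. In any partition of $N$ into $q$ independent sets, each
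part meets a tight set $X$ in a basis of $X$. Unions and intersections of
tight sets are tight. Let $T(N)$ be the largest tight set, and put
$F(N) = \cl(T(N))$. For $u \notin N$, Edmonds' criterion shows that
\begin{equation}\label{add}
N+u \text{ is $q$-independent} \iff u \notin F(N).
\end{equation}
We call $N$ \emph{sparse} if $T(N)$ is empty. The set $N \setminus T(N)$ is
always sparse in $M/F(N)$.

Given disjoint independent sets $I_1, \ldots, I_q$, the \emph{exchange
digraph} has an arc $u \to v$ when, for some $j$, we have
$u \in \cl(I_j) \setminus I_j$ and $v$ is an element of $I_j$ in the circuit
of $I_j + u$. We use the basic step of the matroid partition algorithm
\cite{Edmonds}, \cite[Chapter 42]{Schrijver}: if
$u_0 \to u_1 \to \cdots \to u_\ell$ is a shortest path and $u_0$ lies in no
$I_j$, then replacing $u_i$ by $u_{i-1}$ for all $i \geq 1$ leaves each
$I_j$ independent, with unchanged closure.

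\subsection{Blocking pairs}

Let $M$ have rank $d$, and let $N$ be a $q$-independent set with $qd-1$
elements. Then $N$ has partitions
\begin{equation}\label{near}
N = D \sqcup B_2 \sqcup \cdots \sqcup B_q
\end{equation}
in which the $B_j$ are bases and $D$ is independent of size $d-1$.

\begin{definition}
The flats $\cl(D)$ arising from partitions \eqref{near} are the
\emph{residual hyperplanes} of $N$. Two sets $Y_1, Y_2$ of elements of $M$
form a \emph{blocking pair} for $N$ if every residual hyperplane contains
$Y_1$ or contains $Y_2$.
\end{definition}

\begin{lemma}\label{skew}
If $Y_1, Y_2$ form a blocking pair for $N$, then they are skew over $F(N)$.
\end{lemma}

\begin{proof}
Fix a partition \eqref{near}, and put $B = B_2$ and $T = T(N)$. We first
show that for every $J \subset B$ with $J \not\subset T$ there are an
element $b \in J \setminus T$ and a residual hyperplane $H$ with
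$J \setminus H = \{b\}$.

Consider the exchange digraph on $N$, and call the elements outside $\cl(D)$
exits. Let $X$ be the set of elements from which no exit can be reached.
Each part of \eqref{near} meets $X$ in a spanning subset of $X$, so $X$ is
tight. Conversely, $T$ contains no exit and no arc leaves $T$. Thus $X = T$.

Choose a shortest path from $J \setminus T$ to an exit, and let $b$ be its
first vertex. No other vertex of the path lies in $J$. Start the path at a
new parallel copy $b'$ of $b$ instead, perform the replacements along it,
and add its last vertex to the part that came from $D$. This partitions
$N+b'$ into $q$ bases, and the basis $B^\ast$ that came from $B$ contains
$J$. Now remove $b$ from $B^\ast$ and put it in the place of $b'$. This
shows that $H = \cl(B^\ast - b)$ is residual, as required.

The sets $Y_1, Y_2$ are skew over the basis $B$. Suppose that they are skew
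over $J$, where $B \cap T \subsetneq J \subset B$. Take $b$ and $H$ as
above, and assume by symmetry that $Y_1 \subset H$. Then
$b \notin \cl((J-b) \cup Y_1)$, and therefore
$$r(Y_1 \mid J-b) = r(Y_1 \mid J) = r(Y_1 \mid J \cup Y_2)
\leq r(Y_1 \mid (J-b) \cup Y_2).$$
The opposite inequality between the outer terms always holds, so $Y_1, Y_2$
are skew over $J-b$. Repeating this step we arrive at $B \cap T$, which
spans $F(N)$.
\end{proof}

\begin{lemma}\label{fano}
Let $q=2$ and $d \leq 4$, and let $N$ be sparse with $2d-1$ elements.
Suppose that $Y_1, Y_2$ are nonempty sets of nonloops that form a blocking
pair for $N$. Then $d=4$ and the following hold, after possibly
interchanging $Y_1$ and $Y_2$.
\begin{enumerate}
\item $M|N$ is the dual Fano matroid. That is, any three elements of $N$ are
independent, and the dependent four-element subsets are the complements of
the seven triples of a Fano plane on $N$.
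\item There is an element $n \in N$ with $Y_1 \subset \cl(n)$.
\item The set $Y_2$ has rank one, and $\cl(Y_2) \cap N = \emptyset$. It lies
on the three lines $\cl(p,p')$ for which $\{n,p,p'\}$ is a Fano triple, and
in no residual hyperplane that contains $n$.
\item $\cl(Y_1 \cup Y_2) \cap N = \{n\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The case $d=1$ is impossible, since the only hyperplane consists of loops.
By sparseness, $N$ has no two parallel elements, no four on a line and no
six on a plane.

Call a set $G \subset N$ of size $d-2$ \emph{rich} if it lies in three
residual hyperplanes. Two of these contain the same $Y_i$, so $\cl(G)$
contains $Y_1$ or $Y_2$. If $N \setminus G$ is spanning, then it contains a
unique circuit $C$, and $\cl(G+u)$ is residual for each
$u \in C \setminus \cl(G)$. Moreover, $C \setminus \cl(G)$ is a union of
circuits of the rank two matroid $M/G$. Hence:
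\begin{itemize}
\item[$(\ast)$] If $N \setminus G$ is spanning and $G$ is not rich, then at
most two hyperplanes through $G$ meet $C \setminus \cl(G)$, and each of them
meets it in at least two elements.
\end{itemize}

If $d=2$, then the empty set is rich, which is impossible. Let $d=3$. By
$(\ast)$, an element that is not rich lies on two three-element lines, and
among five elements at most one can do so. Thus
\begin{itemize}
\item[$(\ast\ast)$] a sparse set of five elements in rank three has at least
four rich elements.
\end{itemize}
At most two elements of $N$ can span $Y_1$ or $Y_2$, so $d=3$ is impossible
as well.

Now let $d=4$, and call a line rich if it is spanned by a rich pair. An
element that lies on three rich lines spans $Y_1$ or $Y_2$. In particular,
there are at most two such elements.

Suppose that a plane $P$ contains five elements of $N$, and let $p,p'$ be
the other two. If $D_0 \sqcup B_0$ is a partition of $N \cap P$ into a pair
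and a basis of $P$, then $\cl(D_0+p)$ is residual. By $(\ast\ast)$, the
element $p$ lies on four rich lines, each an intersection of planes of this
form. The same holds for $p'$. So one of $p,p'$ spans $Y_1$ and the other
spans $Y_2$, and $P$ contains neither set. On the other hand, $p'$ is not
parallel to $p$, so it lies outside some $\cl(D_0+p)$. Then $D_0+p+p'$ is a
basis and $P = \cl(B_0)$ is residual, a contradiction. Hence any five
elements of $N$ are spanning.

Suppose next that $g_1,g_2,g_3 \in N$ lie on a line. The remaining elements
$p_1, \ldots, p_4$ lie in four different planes through this line. For
$G = \{g_1,p_1\}$, the circuit $C$ contains $p_2,p_3,p_4$. If $G$ were not
rich, $(\ast)$ would put these three elements in one plane with $G$, giving
five coplanar elements. By symmetry every pair $\{g_i,p_j\}$ is rich. Then
each $g_i$ lies on four rich lines, a contradiction. Hence any three
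elements of $N$ are independent.

Let $\cL$ be the family of complements of the four-element circuits of $N$.
Two triples in $\cL$ share at most one element. Call an element \emph{full}
if it lies in three of these triples. Suppose that $G = \{p,p'\}$ is not
rich. By $(\ast)$, the circuit $C$ consists of two pairs, each coplanar with
$G$. The seventh element $s$ is therefore full, and $\{p,p',s\} \in \cL$. So
the number of non-rich pairs containing $p$ is at most the number of full
elements other than $p$.

If there were at most four full elements, then at least four elements would
lie in three rich pairs each, which is impossible. So at least five elements
are full, and $\cL$ covers all pairs with at most one exception. Each
element is in an even number of covered pairs, so there is no exception.
Thus $\cL$ is a Fano plane, which proves (1).

The sets $D$ in \eqref{near} are the triples outside $\cL$, so the residual
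hyperplanes are the seven planes spanned by the complements of the members
of $\cL$. Among any four members of $\cL$ there are three with no common
element, and their complements meet in a single element of $N$. Hence a set
contained in four residual hyperplanes is spanned by one element of $N$. One
of our two sets, say $Y_1$, lies in at least four of them. This gives (2).

The three residual hyperplanes that miss $n$ must contain $Y_2$. Their
pairwise intersections are the three lines in (3), and these have no common
element in $N$. Hence $Y_2$ has rank one, spans no element of $N$, and lies
in no fourth residual hyperplane. Finally, let $\{n,p,p'\} \in \cL$. If $p$
belonged to the line $\cl(Y_2+n)$, then this line would equal
$\cl(Y_2+p) = \cl(p,p')$, contrary to (1). This proves (4).
\end{proof}

\subsection{Common bases}

\begin{lemma}\label{common}
Let $M$ have rank $d \leq 4$ and ground set $W$. Let $x \neq y$ be elements
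such that $W-x$ and $W-y$ can each be partitioned into $q$ bases. Then there
are two such partitions that share a basis, unless $q=2$, $d=4$, and
$\{x\},\{y\}$ form a blocking pair for $W-x-y$ as described in Lemma
\ref{fano}. In this exceptional case the partitions can be chosen to contain
bases $C$ and $C'$, respectively, with $|C \setminus C'| = 1$.
\end{lemma}

\begin{proof}
First let $q=2$, and put $N = W-x-y$. By \eqref{add}, $x$ and $y$ lie
outside $F(N)$. A partition $N = D \sqcup B_2$ with $x,y \notin \cl(D)$
gives the common basis $B_2$. Apply Lemma \ref{fano} to $N \setminus T(N)$
in $M/F(N)$, and add back a partition of $T(N)$. We find that such a
partition of $N$ exists outside the exceptional case.

In the exceptional case, say that $x$ is parallel to $n$, and let
$\{n,p,p'\}$ and $\{n,s,s'\}$ be Fano triples. The sets $D = \{p,p',s\}$ and
$D' = \{n,p,s\}$ have bases as complements in $N$. Also $x \notin \cl(D)$
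and $y \notin \cl(D')$. So we may take $C = N \setminus D'$ and
$C' = N \setminus D$.

We note that $W$ has at most two exceptional pairs. Indeed, such a pair must
meet the circuit $\{n,x\}$ and the three circuits $\{y,p,p'\}$, so it is
$\{x,y\}$ or $\{n,y\}$.

Now let $q \geq 3$. For any partition of $W-x$ into bases, the elements
reachable from $x$ in the exchange digraph form the unique $q$-circuit of
$W$, and this contains $y$. Choose the partition $B_1, \ldots, B_q$ and a
path $x = u_0 \to \cdots \to u_\ell = y$ with $\ell$ as small as possible.
If $\ell \leq 2$, then the replacements along the path leave some basis
untouched. So assume that $\ell \geq 3$, with $u_1 \in B_1$ and
$u_2 \in B_2$. Let $R$ be the $2$-circuit of $B_1 \cup B_2 + x$. It contains
$u_1$ and $u_2$. If it contains $y$, then $B_3$ is a common basis, so assume
that it does not. Let $u_j$ be the last vertex of the path in $R$.

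Suppose that $r(R) \leq 3$. By the case $q=2$, we can redistribute $R-x$
between $B_1$ and $B_2$ so that $x \to u_j$ is an arc. This does not change
$\cl(B_i - v)$ for any $v \in B_i \setminus R$, so the later arcs of the
path survive. As $j \geq 2$, this contradicts the choice of $\ell$.

Hence $r(R)=4$ and $R = B_1 \cup B_2 + x$. Say that $y \in B_3$, and put
$H = \cl(B_3-y)$. Then $x \in H$, since $\ell > 1$. The proper subset
$R \cap H$ of $R$ has at most six elements, so $|R \setminus H| \geq 3$.
Choose $t \in R \setminus H$ such that $\{x,t\}$ is not an exceptional pair
of $R$. Then $R-x$ and $R-t$ have partitions with a common basis. Complete
the first by $B_3$, the second by $B_3-y+t$, and both by
$B_4, \ldots, B_q$.
\end{proof}

\subsection{Failure of the common basis property in rank four}

The exceptional case does occur. Consider the eight vectors of
$\mathbb{F}_2^4$ with last coordinate $1$. Let $m$ be one of them, and let
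$N$ consist of the other seven. Then $N$ is the dual Fano matroid, and none
of its residual hyperplanes contains $m$. Take $n \in N$, let $x$ be a copy
of $n$, and put $y = n+m$. A linear hyperplane that misses $m$ contains
exactly one of $x$ and $y$. So $N+x$ and $N+y$ have no partitions with a
common basis.

This failure of Laso\'n's common basis conjecture
\cite[Conjecture 13]{Lason} is known; see \cite[Theorem 14.1]{Ercan}. To our
knowledge, the failure for two bases was first noticed by J.~Bonin. What we
need is that there is no other example in rank four.

\section{Colours of complementary bases}\label{colours}

We now prove Proposition \ref{constant}. Fix $M$ and a colouring as in its
statement. Let $d \leq 6$ be the rank of $M$, and put $q = k-1$. Note that
$M$ has no loops, and that a basis $A$ is complementary exactly when
$E \setminus A$ is $q$-independent. Most of the work lies in the following
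statement.

\begin{proposition}\label{adjacent}
Complementary bases $A, A'$ with $|A \setminus A'| = 1$ have the same
colour.
\end{proposition}

\subsection{Pencils}

\begin{definition}
A \emph{pencil} is a spanning set $S$ of size $d+1$ such that
$N = E \setminus S$ is $q$-independent. Its \emph{circuit} is the unique
circuit $Y \subset S$, and its \emph{flat} is $F = F(N)$.
\end{definition}

By \eqref{add}, the complementary bases contained in $S$ are the sets $S-u$
with $u \in Y \setminus F$. Give each such $u$ the colour of $S-u$. The
pencil is \emph{mixed} if both colours occur. Proposition \ref{adjacent}
says that there are no mixed pencils.

\begin{lemma}\label{pencil}
Let $S$ be a mixed pencil, with colour classes $Y_1$ and $Y_2$.
\begin{enumerate}
\item The sets $Y_1, Y_2$ are skew over $F$, and each is a union of circuits
of $M/F$. In particular $|Y_i| \geq 2$.
\item If $a \in Y_1$ and $b \in Y_2$, then $F \not\subset \cl(S-a-b)$.
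\item The rank of $F$ is one or two. If it is two, then $q=2$, $d=6$, and
the conclusions of Lemma \ref{fano} hold for $N \setminus T(N)$, $Y_1$,
$Y_2$ in $M/F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a partition \eqref{near} of $N$. For each $u \in Y \setminus \cl(D)$,
the sets $S-u$, $D+u$, $B_2, \ldots, B_q$ partition $E$ into bases. So all
such $u$ have the colour of $B_2$. Hence $Y_1, Y_2$ form a blocking pair,
and they are skew over $F$ by Lemma \ref{skew}. Since $Y \setminus F$ is a
union of circuits of $M/F$, so is each $Y_i$. This proves (1).

By (1) we have $a \in \cl(F \cup (Y_1-a))$. Since $a \notin \cl(S-a-b)$,
this gives (2), and in particular $r(F) \geq 1$.

Partitions of $N+a$ and of $N+b$ into bases cannot share a basis, since that
basis would have both colours. The same is true after contracting the tight
set $T(N)$. If $r(F) \geq 2$, then $M/F$ has rank at most four, so Lemma
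\ref{common} forces $q=2$, $d=6$ and $r(F)=2$. A partition \eqref{near} of
$N \setminus T(N)$ in $M/F$ extends to one of $N$. So $Y_1, Y_2$ form a
blocking pair in $M/F$, and Lemma \ref{fano} applies.
\end{proof}

We shall pass from one pencil to another as follows. Fix $\tau \in T(N)$.
For $u \in S \setminus F$ put
$$S_u = S + \tau - u, \qquad N_u = N - \tau + u .$$
The set $N_u$ is $q$-independent, so $S_u$ is a pencil whenever it is
spanning. If $u \in Y \setminus F$, then $S_u$ is a pencil, and the colour
of $\tau$ in $S_u$ equals the colour of $u$ in $S$.

\begin{lemma}\label{rankone}
No mixed pencil has a flat of rank one.
\end{lemma}

\begin{proof}
Otherwise choose such a pencil $S$ with $|Y|$ as small as possible, and fix
$\tau \in T(N)$. Let $Y_1$ be red and $Y_2$ blue. If $Y$ contained an
element $y \in F$, then $Y-y$ would be a circuit of $M/F$, contrary to Lemma
\ref{pencil}(1). So $Y = Y_1 \sqcup Y_2$. Each $Y_i$ is independent in $M$
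and is a union of circuits of $M/\tau$. Hence $Y_1+\tau$ and $Y_2+\tau$ are
circuits of $M$, and both are smaller than $Y$.

Let $a \in Y_1$. The pencil $S_a$ has circuit $Y_2+\tau$, and $\tau$ is red
in it. The red class of $S_a$ has a second element $b \in Y_2$. If $S_a$ is
mixed, this follows from Lemma \ref{pencil}(1). Otherwise it holds because a
circuit cannot have exactly one element outside a flat. So $S+\tau-a-b$ is
red. The pencil $S_b$ contains this basis and the blue basis $S-b$, and is
therefore mixed. The same argument, starting from $b$, gives an element
$a' \in Y_1 \setminus F(N_b)$ such that $S_{a'}$ is mixed.

By the choice of $S$, the flats $F(N_b)$ and $F(N_{a'})$ have rank two. Thus
$q=2$, and $N_b \setminus F(N_b)$ is a dual Fano matroid in $M/F(N_b)$.
Since $N-\tau$ is sparse, $T(N_{a'}) = G+a'$, where $G$ consists of three
pairwise nonparallel elements of $N-\tau$. The line $\cl(G)$ contains $a'$,
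so it differs from $F(N_b)$. Therefore, in $M/F(N_b)$, the set
$G \setminus F(N_b)$ has either three elements and rank at most two, or two
elements and rank one. Neither is possible in the dual Fano matroid.
\end{proof}

\begin{lemma}\label{ranktwo}
No mixed pencil has a flat of rank two.
\end{lemma}

\begin{proof}
Suppose that $S$ is such a pencil. Then $q=2$, the set $T = T(N)$ has four
elements, and $N_0 = N \setminus T$ is a dual Fano matroid in $M/F$. Number
the colour classes and choose $n \in N_0$ as in Lemma \ref{fano}. We may
assume that $Y_1$ is red and $Y_2$ is blue.

\smallskip
\emph{Step 1: the neighbouring pencils.}
Fix $\tau \in T$ and put $W = T(N-\tau)$. Then $W$ is empty or is a parallel
pair in $T$, and $\tau \notin \cl(W)$. Call $u \in S \setminus F$
\emph{loose} (for $\tau$) if $T(N_u) = W$.

If $u$ is not loose, then $T(N_u) = G+u$, where $W \subset G \subset N-\tau$,
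$\delta(G)=1$ and $u \in \cl(G)$. Since $u \notin F$, we have
$G \not\subset T$, and so $\delta(G \cup T) \geq 1$. Hence equality holds in
$$\delta(G \cup T) + \delta(G \cap T) \leq \delta(G) + \delta(T) = 1,$$
and $G \cap T$ is tight. It follows that $G \cap T = W$, that $G$ and $F$
are skew over $W$, and that
$|G \setminus T| = 2\,r(G \setminus T \mid F) - 1$. In the dual Fano matroid
only the singletons and the whole ground set satisfy this equation. So
either $G = W + n_u$ for some $n_u \in N_0$ parallel to $u$ in $M/F$, or
$G = W \cup N_0$. We draw two conclusions.
\begin{enumerate}
\item[(i)] If $S_u$ is a mixed pencil, then $W$ is a parallel pair and
$u \in F(N_u) = \cl(W+n_u)$. Indeed, $F(N_u)$ has rank two by Lemmas
\ref{pencil} and \ref{rankone}. In particular $S_u$ is not mixed if $u$ is
loose or if $u \in Y_2$.
\item[(ii)] The elements of $Y_1 \cup Y_2$ that are not loose lie in a
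single flat $L$ that is skew to $F$ over $W$. Take $L = \cl(W \cup N_0)$ if
the second alternative occurs for one of them, and $L = \cl(W+n)$ otherwise.
Consequently, two such elements of the same class $Y_i$ are parallel in
$M/W$. They are not parallel in $M$, so the line through them contains an
element of $W$.
\end{enumerate}
Furthermore,
\begin{equation}\label{series}
\tau \in \cl(S-a-b) \quad \text{whenever $a \in Y_1$ is loose and
$b \in Y_2$.}
\end{equation}
For otherwise $S+\tau-a-b$ is a basis, and it is complementary because
$b \notin F(N_a) = \cl(W)$. It lies in both $S_a$ and $S_b$. By (i), the
first pencil is entirely red and the second is entirely blue, a
contradiction.

\smallskip
\emph{Step 2: for every $\tau$, both classes contain a loose element.}
Suppose that some $\tau \in T$ lies on the line through two elements
$a,a' \in Y_1$. Then $\{a,a',\tau\}$ is a circuit, so for $b \in Y_2$ the
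element $\tau$ lies in neither $\cl(S-a-b)$ nor $\cl(S-a'-b)$. By
\eqref{series} and (ii), $a$ and $a'$ belong to $L$. Then
$\tau \in L \cap F = \cl(W)$, which is false. So no such $\tau$ exists. By
(ii), for every $\tau$ at most one element of $Y_1$ is not loose.

Next we claim that
\begin{equation}\label{notspan}
T \cap \cl(Y_2) = \emptyset .
\end{equation}
Otherwise some $\tau \in T$ lies in a circuit contained in $Y_2+\tau$. If
$b \in Y_2$ belongs to this circuit, then $\tau \notin \cl(S-a-b)$ for every
$a \in Y_1$. This contradicts \eqref{series}, since some $a$ is loose. By
\eqref{notspan} and (ii), for every $\tau$ at most one element of $Y_2$ is
not loose.

\smallskip
\emph{Step 3: $S$ is disjoint from $F$.}
If $y \in S \cap F$, choose $\tau \in T$ not parallel to $y$, a loose
$a \in Y_1$, and $b \in Y_2$. By \eqref{series} we get
$F = \cl(y,\tau) \subset \cl(S-a-b)$, contrary to Lemma \ref{pencil}(2).

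\smallskip
\emph{Step 4: the contradiction.}
Fix $a' \in Y_1$ and $b' \in Y_2$. By Lemma \ref{pencil}(2), we can choose
$\tau \in T$ outside $\cl(S-a'-b')$. Then $a'$ is the only element of $Y_1$
that is not loose. Choose loose elements $a \in Y_1$ and $b \in Y_2$, and
let $C$ be the circuit of $S_a$. By \eqref{series}, $C$ is disjoint from
$Y_2$, so it is also the circuit of $S_b$ and of $S_{b'}$. By \eqref{series}
again, $C$ contains no loose element of $Y_1$. By the choice of $\tau$, it
contains $a'$. Thus $C \cap Y = \{a'\}$.

Let $v \in C-\tau$. The sets $S+\tau-a-v$ and $S+\tau-b-v$ are bases. They
are complementary, since $a$ and $b$ are loose and $v \notin F$. By (i), the
first is red and the second is blue. Hence $S_v$ is mixed for every
$v \in C-\tau$. Taking $v = a'$, we see from (i) that $W$ is a parallel pair
and that $a' \in \cl(W+n)$.

Since $a' \notin F$, the circuit $C$ has an element $v$ other than $\tau$
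and $a'$. It lies outside $Y$, so $\tau \notin \cl(Y)$. As
$r(Y \cup F) = 4$, it follows that $r(Y)=3$ and $|Y_1| = |Y_2| = 2$. The
mixed pencil $S_v$ also has circuit $Y$. Each of its colour classes has at
least two elements, so its flat $\cl(W+n_v)$ is disjoint from $Y$. Therefore
$n_v \neq n$. Also $r(Y \cup W + n_v) = 4$, by Lemma \ref{pencil}(3) applied
to $S_v$.

The planes $\cl(Y)$ and $\cl(F \cup Y_2)$ are distinct, so they meet in the
line $\cl(Y_2)$. By \eqref{notspan}, $W$ is therefore not contained in
$\cl(Y)$. So $r(Y \cup W) = 4$, and
$$n_v \in \cl(Y \cup W) = \cl(Y \cup F).$$
This contradicts Lemma \ref{fano}(4).
\end{proof}

\begin{proof}[Proof of Proposition \ref{adjacent}]
If $A$ and $A'$ had different colours, then $A \cup A'$ would be a mixed
pencil. Lemmas \ref{pencil}(3), \ref{rankone} and \ref{ranktwo} rule this
out.
\end{proof}

\subsection{Bases at greater distance}\label{finish}

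\begin{proof}[Proof of Proposition \ref{constant}]
Suppose that both colours occur. Choose complementary bases $A$ and $A'$ of
different colours with $m = |A \setminus A'|$ as small as possible. By
Proposition \ref{adjacent}, $m \geq 2$. By minimality, no third
complementary basis lies between $A \cap A'$ and $A \cup A'$. Put
$U = E \setminus A$.

Form a digraph on the elements $x \in A \setminus A'$ and
$y \in A' \setminus A$. Draw $y \to x$ if $A-x+y$ is a basis, and $x \to y$
if $U-y+x$ is $q$-independent. By basis exchange in the two matroids, every
vertex has an outgoing arc. A shortest directed cycle has no chords. So the
arcs of either kind between its vertices form a unique perfect matching, and
exchanging along the cycle preserves independence in both matroids
\cite[Theorem 39.13]{Schrijver}. This produces a complementary basis, so the
cycle passes through every vertex. We may therefore write
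$A \setminus A' = \{x_1, \ldots, x_m\}$ and
$A' \setminus A = \{y_1, \ldots, y_m\}$ so that the $q$-circuit $R_i+x_i$ of
$U+x_i$ contains $y_i$ and no other $y_j$.

The sets $R_i$ are tight in $U$, and so are the sets
$T_i = R_1 \cup \cdots \cup R_i$. Put $T_0 = \emptyset$, and let
$$W_i = (T_i \setminus T_{i-1}) + x_i, \qquad M_i = (M/T_{i-1})|W_i .$$
The set $T_i - y_i + x_i$ is $q$-independent and contains $T_{i-1}$. Hence
both $W_i - x_i$ and $W_i - y_i$ can be partitioned into $q$ bases of $M_i$.
The ranks $d_i$ of the $M_i$ are positive, and their sum is at most six.

Fix a partition of $U \setminus T_m$ into $q$ bases of $M/T_m$. Together
with any partitions of the sets $W_i - x_i$, matched in any order, it gives
a partition of $U$ into bases of $M$. In the same way, partitions of the
sets $W_i - y_i$ give a partition of $E \setminus A'$.

Suppose that every $d_i$ is at most four. At most one of them equals four.
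By Lemma \ref{common}, we can choose the partitions of $U$ and of
$E \setminus A'$ to contain bases $C$ and $C'$ with
$|C \setminus C'| \leq 1$. But $C$ has the colour of $A$ and $C'$ has the
colour of $A'$, contrary to Proposition \ref{adjacent}.

So $m=2$, $d=6$ and $\{d_1,d_2\} = \{1,5\}$. The set $A-x_1+y_1$ is not a
basis, since otherwise it would be a third complementary basis. Thus $x_1$
and $y_1$ are not parallel, and $d_1=5$. Also $A^\sharp = A-x_1+y_2$ is a
basis, by basis exchange. The $q$-circuit $R = R_1+x_1$ spans a hyperplane
$H$, and $x_2,y_2 \notin H$. The set $E \setminus A^\sharp$ consists of $R$
and of $q-1$ elements outside $H$.

Put $X = A^\sharp \cap H$ and $O = A^\sharp \setminus H$. Join $t \in R$ to
$v \in O$ by an edge if $A^\sharp+t-v$ is a basis. Such a basis is
complementary, because its complement consists of $q$ bases of $H$ and of
$q$ elements outside $H$. Give the edge the colour of this basis. By
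Proposition \ref{adjacent}, edges with a common end have the same colour.
The edges $x_1y_2$ and $y_1x_2$ correspond to $A$ and $A'$, so they lie in
different components.

Hence $O = O_1 \sqcup O_2$, with both parts nonempty, in such a way that
every element of $R$ lies in $\cl(X \cup O_1)$ or in $\cl(X \cup O_2)$. The
flat $H \cap \cl(X \cup O_i)$ has rank at most $|O_i|-1$ over $X$. Therefore
$$r(R) \leq |X| + (|O_1|-1) + (|O_2|-1) = d-2 .$$
This is impossible, since $R$ spans a hyperplane.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{remark}\label{seven}
Lemma \ref{skew} and parts (1) and (2) of Lemma \ref{pencil} do not use the
bound on the rank. In rank seven, a mixed pencil whose flat is a line gives
a blocking pair in rank five. We have no analogue of Lemma \ref{fano} for
such pairs.
\end{remark}

\section{Generalized permutohedra and symmetric exchanges}

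An \emph{integral generalized permutohedron} is a lattice polytope
$P \subset \mathbb{R}^n$ whose edges are parallel to vectors $e_i - e_j$.
Its lattice points are, up to translation, the bases of a discrete
polymatroid. They have the following exchange property \cite{HH}: if
$u,v \in P \cap \Z^n$ and $u_i > v_i$, then there is an index $j$ with
$u_j < v_j$ such that $u-e_i+e_j$ and $v+e_i-e_j$ lie in $P$. The next
result was known up to dimension ten \cite{Ercan}. The reduction to matroids
in its proof goes back to Herzog and Hibi \cite{HH}.

\begin{corollary}
The toric ideal of an integral generalized permutohedron of dimension at
most twelve is generated by quadrics.
\end{corollary}

\begin{proof}
Consider a sequence of $k$ lattice points of $P$ with sum $w$. If two terms
satisfy $u_i \geq v_i+2$, then the exchange above is a quadratic move that
decreases the sum of the squared lengths of the terms. So the sequence is
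equivalent to one whose terms all satisfy
$\lfloor w_i/k \rfloor \leq u_i \leq \lceil w_i/k \rceil$ for every $i$.

The lattice points of $P$ in this box inherit the exchange property. After a
translation they are therefore the bases of a matroid. Its base polytope has
dimension at most twelve, so each of its connected components has at most
thirteen elements. By Theorem \ref{main}, two sequences in the box with sum
$w$ can be made to agree on one component after another by quadratic moves.
\end{proof}

A \emph{symmetric exchange} replaces two terms $B, B'$ of a sequence of
bases by bases $B-e+f$ and $B'-f+e$, in the same positions. Ercan
\cite[Theorem 13.2]{Ercan} proved that, in a matroid of rank or corank at
most eight, any two ordered pairs of bases with the same multiset union are
connected by symmetric exchanges. That paper is a preprint which uses
computer certificates, and the following theorem depends on it.

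\begin{theorem}
Let $M$ have rank at most six or corank at most six. Then any two sequences
of bases of $M$ of the same length and with the same multiset union are
connected by symmetric exchanges. In particular, $I_M$ is generated by
symmetric exchange binomials.
\end{theorem}

\begin{proof}
By Theorem \ref{main}, the two sequences are connected by quadratic moves,
transpositions included. By Ercan's theorem, each of these moves is a
composition of symmetric exchanges in the two positions that it involves.
\end{proof}

\end{document}
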